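\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Polychromatic coloring of plane graphs and Jordan regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
A coloring of the vertices of a plane graph is polychromatic if every color appears on every face. Let $p(g)$ be the largest $k$ such that every plane graph whose faces all have at least $g$ vertices has a polychromatic $k$-coloring. In 2008, Alon, Berke, Buchin, Buchin, Csorba, Shannigrahi, Speckmann and Zumstein proved that $\lfloor\frac{3g-5}4\rfloor\le p(g)\le\lfloor\frac{3g+1}4\rfloor$ and asked for the exact value. We answer their question for all but finitely many $g$: we show that $p(g)=\lfloor\frac{3g-1}4\rfloor$ for every $g\ge 1500$, and already for $g\ge 40$ when $g\not\equiv 3\pmod 4$. The same formula applies to colorings of points with respect to a touching family of Jordan regions.
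\end{abstract}

\maketitle

\section{Introduction}

The \emph{size} of a face of a plane graph is the number of distinct vertices on its boundary. A coloring of the vertices with $k$ colors, not necessarily proper, is \emph{polychromatic} if all $k$ colors appear on each face. We write $p(g)$ for the largest $k$ such that every plane graph with all faces of size at least $g$ has a polychromatic $k$-coloring. As in~\cite{ABB09}, where this function was introduced, plane graphs may have parallel edges.

Each class of a polychromatic coloring meets all the faces, which makes these colorings useful in guarding problems. Mohar and \v Skrekovski~\cite{MS99} and Bose, Kirkpatrick and Li~\cite{BKL03} showed that $p(3)\ge 2$. Alon, Berke, Buchin, Buchin, Csorba, Shannigrahi, Speckmann and Zumstein~\cite{ABB09} proved that $p(3)=p(4)=2$, and that for every $g\ge 3$,
\begin{equation}\label{eq:old}
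\left\lfloor\tfrac{3g-5}4\right\rfloor\le p(g)\le\left\lfloor\tfrac{3g+1}4\right\rfloor.
\end{equation}
They left the following problem open.

\begin{prob}[\cite{ABB09}]\label{prob:1}
What is the exact value of $p(g)$?
\end{prob}

The two sides of~\eqref{eq:old} never coincide. To our knowledge neither has been improved, and $p(g)$ was not known for any $g\ge 5$. We solve the problem for all but finitely many values of $g$ (the thresholds below could be lowered at the price of a longer proof).

\begin{theorem}\label{th:main}
If $g\ge 1500$, or if $g\ge 40$ and $g\not\equiv 3\pmod 4$, then $p(g)=\lfloor\frac{3g-1}4\rfloor$.
\end{theorem}

Both bounds in~\eqref{eq:old} therefore have to be improved. For the upper bound, no threshold is needed.

\begin{theorem}\label{th:up}
For every $g\ge 4$, $p(g)\le\lfloor\frac{3g-1}4\rfloor$.
\end{theorem}

Together with~\eqref{eq:old}, this leaves two candidates in each case not covered by Theorem~\ref{th:main}.

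\begin{corollary}\label{cor:two}
For every $g\ge 4$, $p(g)$ is $\lfloor\frac{3g-1}4\rfloor$ or $\lfloor\frac{3g-1}4\rfloor-1$. In particular, $p(5)\le 3$.
\end{corollary}

We prove the lower bound in terms of hypergraphs. A \emph{hypergraph} consists of finitely many \emph{points} and a finite family of \emph{sets} of points, where repeated sets are allowed. Its \emph{incidence graph} is the bipartite graph joining each set to its points, and the hypergraph is \emph{planar} if this graph is planar.

\begin{theorem}\label{th:low}
Let $g$ be as in Theorem~\ref{th:main}. If every set of a planar hypergraph has at least $g$ points, then the points can be colored with $\lfloor\frac{3g-1}4\rfloor$ colors so that every set contains all the colors.
\end{theorem}

The vertex sets of the faces of a plane graph form a planar hypergraph, so Theorem~\ref{th:main} follows from Theorems~\ref{th:up} and~\ref{th:low}. There is also a geometric formulation. Following~\cite{CEM17}, call a family of Jordan regions (homeomorphic copies of a closed disk in the plane) \emph{touching} if no two of them have a common interior point.

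\begin{corollary}\label{cor:jordan}
Let $g$ be as in Theorem~\ref{th:main}, let $\mathcal F$ be a finite touching family of Jordan regions, and let $P$ be a finite set with at least $g$ points in each region of $\mathcal F$. Then $P$ can be split into $\lfloor\frac{3g-1}4\rfloor$ parts, each of which meets every region.
\end{corollary}

\begin{proof}
Pick a new point inside each region, and join it to the points of $P$ in this region by internally disjoint arcs running through the interior. This draws the incidence graph without crossings, so Theorem~\ref{th:low} applies.
\end{proof}

Our plan for Theorem~\ref{th:low} has a parallel in the work of Cames van Batenburg, Esperet and M\"uller~\cite{CEM17}, who obtained a sharp bound on the chromatic number of touching Jordan regions that pairwise share at most one point. They study the planar incidence graph of a minimum counterexample and divide its vertices into big and small ones. Euler's formula and greedy coloring then deal with everything except one rigid configuration, which is removed and recolored as a whole. In our problem the rigid configuration consists of three sets such that almost every point of their union lies in exactly two of them. Removing it leaves a constraint on a few points, and the main task is to find a class of constraints that is closed under this operation and can always be satisfied.

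We use Euler's formula in the same way as~\cite{ABB09}: each set gives up two of its points, after which the points can be viewed as the edges of a multigraph. These edges are then colored with the next result.

\begin{theorem}\label{th:edge}
Let $k\ge 2$, and let $M$ be a loopless multigraph in which every vertex is either \emph{big} (of degree at least $5k/4$) or \emph{small} (of degree at most $k/2$). Assume that for any three big vertices, at least $2k$ edges are incident with one or more of them. Then the edges of $M$ can be colored with $k$ colors so that all the colors appear at each big vertex, and no color is repeated at a small vertex.
\end{theorem}

When all vertices are big, this follows from a bound of Gupta~\cite{Gup78} on the cover index (see also~\cite{CCD23}). We need the version with small vertices, and we derive it by the recoloring methods of Fournier~\cite{Fou73} and Goldberg~\cite{Gol73}.

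\medskip

\noindent{\bf Organization of the paper.} Section~\ref{sec:up} contains the construction for Theorem~\ref{th:up}. In Section~\ref{sec:low} we deduce Theorem~\ref{th:low} from Theorem~\ref{th:edge}, which is proved in Section~\ref{sec:edge}. The cases that remain open are discussed in Section~\ref{sec:ccl}.

\section{Proof of Theorem~\ref{th:up}}\label{sec:up}

We turn the example behind the upper bound in~\eqref{eq:old} into a gadget that forces two vertices to have distinct colors. A gadget with this property was used in~\cite{ABB09} for $g=4$.

Let $k=\lfloor\frac{3g-1}4\rfloor+1=\lceil\frac{3g}4\rceil$. Take three disjoint paths $P_1,P_2,P_3$ with $\lfloor g/2\rfloor$, $\lfloor g/2\rfloor$ and $\lceil g/2\rceil$ vertices, respectively. Add a triangle on their first vertices and a triangle on their last vertices. This gives a subdivided prism, with a face $f_{ij}$ between $P_i$ and $P_j$ for all $i<j$. Choose an edge $uv$ of $P_1$, and draw inside $f_{12}$ a new path from $u$ to $v$, of length one if $g$ is even and of length two if $g$ is odd. This path and the edge $uv$ bound a new face, which we take as the outer face. We keep the name $f_{12}$ for the rest of the old face, and we call the resulting plane graph $B$.

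The graph $B$ has $\lceil 3g/2\rceil\le 2k$ vertices. The faces $f_{12},f_{13},f_{23}$ have size $g$, and no vertex lies on all three. If each of them contains all $k$ colors, then every color is used at least twice, and hence exactly twice. Since neither $u$ nor $v$ lies on $f_{23}$, these two vertices then have distinct colors.

Now take a wheel whose rim has $g$ vertices and bounds the outer face. Replace each spoke by a copy of $B$, identifying $u$ with the center and $v$ with the end of the spoke on the rim. Finally, attach a pendant path with $g$ new vertices inside each face of size less than $g$. All faces now have size at least $g$. In a polychromatic $k$-coloring, no vertex of the rim could have the color of the center, so this color would be missing from the outer face. Hence $p(g)<k$.\hfill$\Box$

\section{Proof of Theorem~\ref{th:low}}\label{sec:low}

Throughout this section $k=\lfloor\frac{3g-1}4\rfloor$. We treat two cases together, with a parameter $q$ depending on the case.
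\begin{enumerate}[(A)]
\item $g\not\equiv 3\pmod 4$ and $g\ge 40$. Here $3g\ge 4k+2$ and $k\ge 29$, and we set $q=8$.
\item $g\equiv 3\pmod 4$ and $g\ge 1500$. Here $3g=4k+1$ and $k\ge 1127$, and we set $q=425$.
\end{enumerate}

Euler's formula will be used through the following standard lemma.

\begin{lemma}\label{lem:or}
Let $G$ be a simple planar graph, and let $Z$ be an independent set of at most two vertices. Then $G$ has an orientation in which the vertices of $Z$ have outdegree $0$ and the others have outdegree at most $3$. If $G$ is bipartite, then $3$ can be replaced by $2$.
\end{lemma}

\begin{proof}
Let $c=2$ if $G$ is bipartite and $c=3$ otherwise. By a theorem of Hakimi~\cite{Hak65}, it suffices to check that every vertex set $Y$ spans at most $c|Y\setminus Z|$ edges. This is clear if $|Y|\le 2$. If $|Y|\ge 3$, then $Y$ spans at most $c(|Y|-2)$ edges by Euler's formula.
\end{proof}

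In case (B) we also need Haxell's bound $3\Delta-1$ on the strong chromatic number, with $\Delta=6$. Parts of size less than $17$ are allowed below, since they can be filled with isolated vertices.

\begin{lemma}[\cite{Hax04}]\label{lem:hax}
Let $D$ be a graph of maximum degree at most $6$, whose vertex set is partitioned into parts of size at most $17$. Then the vertex set of $D$ can be partitioned into $17$ independent sets, each containing at most one vertex of each part.
\end{lemma}

We prove a statement stronger than Theorem~\ref{th:low}. A \emph{system} is a planar hypergraph in which each set is either \emph{big} (it has at least $g$ points) or \emph{small} (it has at most $q+3$ points). A small set with three points is a \emph{triple}. A system may have one distinguished small set, its \emph{root}, which is declared either \emph{rainbow} or \emph{tied}. A tied root must have exactly two points. A coloring of the points with $k$ colors is \emph{good} if the following hold.
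\begin{enumerate}[(G1)]
\item Every big set contains all $k$ colors.
\item Every small set $S$ contains at least $|S|-2$ colors.
\item The points of a rainbow root have distinct colors, and the two points of a tied root have the same color.
\item In case (B), no triple is monochromatic.
\end{enumerate}
Permuting the colors preserves these conditions. We will show that every system has a good coloring.

Suppose not, and choose a counterexample with as few big sets as possible and, subject to this, as few points as possible. Let $I$ be its incidence graph, with a fixed embedding in the plane.

\begin{claim}\label{cl:pair}
Any two points lie together in at most two triples.
\end{claim}

\begin{proof}
Assume that at least three triples contain both $u$ and $v$. These triples have degree one in $I-\{u,v\}$. No component of $I-\{u,v\}$ contains three of them, since contracting the rest of this component would produce a $K_{3,3}$ minor in $I$. So there is a component $K$ that contains one of these triples and does not contain the root, and another of these triples, say $T$, lies outside $K$.

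By minimality, the system obtained by deleting the points and sets of $K$ has a good coloring. Form a second system from $K$, the points $u,v$, and a root $\{u,v\}$. Declare this root tied if $u$ and $v$ received the same color, and rainbow otherwise. The second system is planar, since its root can be drawn in the place of $T$. It does not contain the third point of $T$, so it also has a good coloring. After a permutation of the colors, the two colorings agree on $u$ and $v$. Their union is good, a contradiction.
\end{proof}

Consider three big sets $A_1,A_2,A_3$, with union $X$. Let $n_j$ be the number of points lying in exactly $j$ of them. The points lying in all three are called \emph{poles}. We define the \emph{surplus} $\sigma$ and the \emph{weight} $w$ of $A_1,A_2,A_3$ by
$$\sigma=n_1+n_3+\sum_{i=1}^3(|A_i|-g)\qquad\text{and}\qquad w=|X|+n_3.$$
Since $|A_1|+|A_2|+|A_3|=n_1+2n_2+3n_3$, we have
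\begin{equation}\label{eq:w}
2w=3g+\sigma.
\end{equation}

\begin{claim}\label{cl:tight}
Any three big sets have surplus greater than $q$.
\end{claim}

\begin{proof}
Assume that $A_1,A_2,A_3$ have surplus $\sigma\le q$. For $\{i,j,l\}=\{1,2,3\}$, let
$$B_i=A_i\setminus(A_j\cup A_l),\qquad C_i=(A_j\cap A_l)\setminus A_i,\qquad m_i=|C_i|-|B_i|.$$
We call $C_1,C_2,C_3$ the \emph{columns}. Counting points gives
\begin{align*}
2m_i&=|A_j|+|A_l|-|A_i|-n_1-n_3,\\
2(m_j+m_l-m_i)&=3|A_i|-|A_j|-|A_l|-n_1-n_3.
\end{align*}
Both right-hand sides are at least $g-\sigma\ge 32$, so
\begin{equation}\label{eq:m}
m_i\ge 16\qquad\text{and}\qquad m_j+m_l-m_i\ge 16.
\end{equation}

\smallskip
\noindent\emph{Splitting the system.}
Let $J$ be the subgraph of $I$ induced by $A_1,A_2,A_3$, the columns and the poles. It is 2-connected, since it has a 6-cycle through $A_1,A_2,A_3$ and every other vertex has at least two neighbors on this cycle. The faces of $J$, which we call \emph{cells}, are thus bounded by cycles of length 4 or 6. A point is \emph{on} a cell if it lies in its closure. A point that belongs to exactly $j\ge 1$ of the sets $A_1,A_2,A_3$ is on at most $j$ cells. We need three further facts.
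\begin{enumerate}[(C1)]
\item The boundary of a cell contains two or three points. If it contains three, then any two of them together meet all of $A_1,A_2,A_3$. In particular, at most two points of each column are on a given cell.
\item Two distinct cells have at most one point in common.
\item At most one pole is on a given cell.
\end{enumerate}
The first fact follows from the description of the boundary cycles. If two cells shared two points $x,y$, then a closed curve through these cells, meeting $J$ only in $x$ and $y$, would have an edge at $x$ on each side. It would therefore separate two of $A_1,A_2,A_3$, which is impossible since each column has more than two points. Finally, if two poles were on the same cell, then joining them through this cell would give a planar subdivision of $K_5$, whose other branch vertices are $A_1,A_2,A_3$.

For a cell $\Phi$, let $S_\Phi$ be the set of points of $X$ on $\Phi$. Then $|S_\Phi|\le n_1+3\le q+3$. Let $H_\Phi$ consist of the points on $\Phi$, the sets drawn inside $\Phi$, and the new small set $S_\Phi$. This hypergraph is planar: a vertex representing $S_\Phi$ is obtained by contracting a path of $J$ through $A_1,A_2,A_3$ and two column points that are not on $\Phi$.

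If our system has a root, let $\Phi_0$ be the cell in which it is drawn, and let $H_{\Phi_0}$ keep this root. For every other cell $\Phi$ (so for all cells if there is no root), declare $S_\Phi$ to be a rainbow root of $H_\Phi$. Each $H_\Phi$ has fewer big sets than our system, and thus has a good coloring. Set $S=S_{\Phi_0}$, colored as in $H_{\Phi_0}$, or $S=\emptyset$ if there is no root. It is enough to prove the following.
\begin{itemize}
\item[$(*)$] The coloring of $S$ extends to $X$ so that each $A_i$ contains all $k$ colors, and for each cell $\Phi\ne\Phi_0$ the points of $S_\Phi$ have distinct colors.
\end{itemize}
Indeed, we can then permute the colors in each $H_\Phi$ with $\Phi\ne\Phi_0$ to agree with the coloring of $X$. Together these colorings form a good coloring of our system, a contradiction.

\smallskip
\noindent\emph{Counting.}
Partition $X$ into \emph{groups}: the nonempty color classes of $S$, and a singleton for each point of $X\setminus S$. There are $|X|-\rho$ groups, where $\rho\le 2$ by (G2). A subset of $X$ is \emph{complete} if it meets each of $A_1,A_2,A_3$. Let $a$ be the number of complete groups and $b$ the number of incomplete groups. We show that
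\begin{equation}\label{eq:ab}
2a+b\ge 2k.
\end{equation}
We have $2a+b=w-\rho+(a-n_3)$, and $a\ge n_3$ by (C3). Moreover $w\ge 2k+1$ by~\eqref{eq:w}. So~\eqref{eq:ab} can only fail if $w=2k+1$ and $\rho=2$. In case (A) this forces $\sigma=0$ and $|S|\ge 3$. In case (B) it forces $\sigma=1$ and, by (G4), $|S|\ge 4$. In both cases
$$3+\sigma\le|S|\le 3+n_1\le 3+\sigma-n_3.$$
It follows that $n_3=0$, that the boundary of $\Phi_0$ contains three points, and that $S$ contains $1+\sigma\le 2$ colors. Two of the three boundary points are then in the same group, which is complete by (C1). So $a-n_3\ge 1$, and~\eqref{eq:ab} holds.

\smallskip
\noindent\emph{Pairing the incomplete groups.}
Two incomplete groups are \emph{compatible} if their union is complete and no cell has a point of each of them on it. We will arrange the incomplete groups in compatible pairs, leaving out at most one uncolored point.

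An incomplete group is \emph{special} unless it consists of a single uncolored column point. We give each special group an \emph{index} $i$ such that the group meets $A_i$. If it meets $B_1\cup B_2\cup B_3$, we choose $i$ so that it meets $B_i$. The other special groups consist of boundary points of $\Phi_0$, so there are at most three of them. Since $\rho\le 2$, the number of special groups of index $i$ lies between $|B_i|-2$ and $|B_i|+3$.

A special group of index $i$ becomes complete when any point of $C_i$ is added to it. Such a group is either a single uncolored point of $B_i$, or a subset of $S$ with no pole and, by (C1), at most two boundary points of $\Phi_0$. So the cells that its points are on, together with $\Phi_0$, number at most three. By (C1), all but at most six points of $C_i$ are uncolored and compatible with the group. As $|C_i|\ge|B_i|+16$, we can greedily pair the special groups of index $i$ with distinct compatible uncolored points of $C_i$.

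Let $r_i$ be the number of points of $C_i$ that are still uncolored and unpaired. Then $r_i\le m_i+2$. At most three column points are colored, and at most three special groups avoid $B_1\cup B_2\cup B_3$, so $r_j+r_l\ge m_j+m_l-6$. By~\eqref{eq:m}, we get $r_j+r_l-r_i\ge 8$. A column point shares a cell with at most four other column points. Each remaining point of $C_i$ is therefore compatible with at least
$$r_j+r_l-4\ge\tfrac12(r_1+r_2+r_3)$$
of the remaining points. By Dirac's theorem~\cite{Dir52}, the compatibility graph on the remaining points has a Hamilton cycle, and hence a matching missing at most one point. This finishes the pairing.

\smallskip
\noindent\emph{Coloring.}
The complete groups and the unions of the pairs form $a+\lfloor b/2\rfloor$ disjoint complete sets, and this number is at least $k$ by~\eqref{eq:ab}. Each color class of $S$ lies in one of these sets. No two classes lie in the same one, because all the classes are on $\Phi_0$. We give the color of each class to the whole set containing it, and we give each color absent from $S$ to a different one of the other sets. Now each $A_i$ contains all $k$ colors. By compatibility and (C2), no color is repeated on $S_\Phi$ for $\Phi\ne\Phi_0$.

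Each point of $X$ shares a cell with at most $n_1+6\le q+6<k$ other points of $X$. So the points that are still uncolored can be colored greedily without creating a repetition on any $S_\Phi$. This proves $(*)$ and the claim.
\end{proof}

We now color the whole system at once. Orient $I$ by Lemma~\ref{lem:or}, with all outdegrees at most two. If the root is rainbow, we let $Z$ consist of the vertex representing the root. If it is tied, we let $Z$ consist of its two points. If there is no root, we take $Z=\emptyset$. A point $x$ is \emph{assigned} to a set $S$ if the edge $xS$ is directed towards $S$. Each point is assigned to at most two sets, and all but at most two points of each set are assigned to it. All the points of a rainbow root are assigned to it, while the points of a tied root are not assigned to any set.

Define a multigraph $M$ with a vertex for each set and an edge for each point. The ends of a point are the sets it is assigned to. If there are fewer than two, each missing end is a new vertex of degree one. Then $M$ is planar and loopless. Big sets have degree at least $g-2$ in $M$, and all other vertices have degree at most $q+3$.

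\begin{claim}\label{cl:three}
For any three big sets, the number of edges of $M$ incident with at least one of them is at least $2k$ in case \textup{(A)}, and at least $2k+208$ in case \textup{(B)}.
\end{claim}

\begin{proof}
At most six arcs of $I$ leave the three sets. Each pole is the head of one of these arcs. A point of their union $X$ that is assigned to none of them is also the head of one of these arcs, and of three if it is a pole. So at least $|X|-(6-n_3)=w-6$ points are assigned to one of the three sets. By~\eqref{eq:w} and Claim~\ref{cl:tight}, we have $2w\ge 3g+q+1$. This gives $w\ge 2k+6$ in case (A), and $w\ge 2k+214$ in case (B).
\end{proof}

In case (A) we have $g-2\ge 15g/16\ge 5k/4$ and $q+3=11\le k/2$, so Theorem~\ref{th:edge} applies to $M$. It gives a coloring of the points in which the points assigned to a big set have all $k$ colors, and those assigned to a small set have distinct colors. If there is a tied root, we recolor one of its points with the color of the other. The resulting coloring is good, a contradiction.

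\smallskip

From now on we are in case (B), where we must also ensure (G4).

\begin{claim}\label{cl:D}
There is a graph $D$ on the points, of maximum degree at most $6$, such that every triple contains an edge of $D$. If there is a tied root $\{u,v\}$, we can take $v$ isolated in $D$.
\end{claim}

\begin{proof}
Join two points whenever they lie in a common triple. This defines a simple graph $G$, which is planar since each triple can be replaced by a triangle in the drawing of $I$. If there is a tied root $\{u,v\}$, delete the edge $uv$ (if present) and set $Z=\{u,v\}$. Otherwise set $Z=\emptyset$. Orient $G$ by Lemma~\ref{lem:or}.

For each triple of the form $\{u,v,x\}$, put the edge $xu$ in $D$. Every other triple spans an oriented triangle, so at least two of its points are tails of arcs of this triangle. Join two such points in $D$. Then $v$ is isolated, and $u$ has degree at most two by Claim~\ref{cl:pair}. Each edge of $D$ at a point $x\notin Z$ comes from a triple containing an arc with tail $x$. There are at most three such arcs, and by Claim~\ref{cl:pair} each lies in at most two triples.
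\end{proof}

We next partition the edges of $M$, that is, the points, into \emph{blocks} of size at most 17. A block of size 17 is \emph{full}. Orient the simple graph underlying $M$ with outdegrees at most three. From each maximal class of parallel edges, take as many disjoint full blocks as possible. At most 16 edges are left. We call them the \emph{remainder} of the class, and hand them to its head. Each vertex then lists the edges handed to it, keeping the edges of each remainder consecutive, and cuts this list into full blocks and at most one shorter block.

By Lemma~\ref{lem:hax}, the points can be partitioned into sets $V_1,\ldots,V_{17}$ that are independent in $D$ and meet each block at most once. Each of them meets each full block exactly once. Let $M_i$ be the spanning subgraph of $M$ with edge set $V_i$.

The edges at a vertex $x$ of $M$ consist of some full blocks, at most one shorter block, and at most three remainders handed to other vertices. So at most 64 of them are outside these full blocks. Since each remainder meets at most two blocks, we obtain
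\begin{equation}\label{eq:deg}
\frac{d_M(x)-64}{17}\le d_{M_i}(x)\le\left\lfloor\frac{d_M(x)}{17}\right\rfloor+7.
\end{equation}

Split the $k$ colors into 17 palettes whose sizes $k_1,\ldots,k_{17}$ differ by at most one. Then $k_i\ge 66$ and $17k_i\le k+16$. We check that $M_i$ satisfies the assumptions of Theorem~\ref{th:edge} with $k_i$ colors.
\begin{itemize}
\item As $g\ge 1500$, we have $g-66\ge\frac{15}{16}g+20\ge\frac54(k+16)$. By~\eqref{eq:deg}, each big set has degree at least $5k_i/4$ in $M_i$.
\item By~\eqref{eq:deg}, every other vertex has degree at most $\lfloor 428/17\rfloor+7=32\le k_i/2$ in $M_i$.
\item Consider three big sets. By Claim~\ref{cl:three}, the full blocks whose edges are all incident with these sets contain at least $2k+208-3\cdot 64=2k+16>17(2k_i-1)$ edges. So there are at least $2k_i$ such blocks, and each contains an edge of $M_i$.
\end{itemize}

Color each $M_i$ from its own palette using Theorem~\ref{th:edge}. The points assigned to a big set have all $k$ colors, and those assigned to a small set have distinct colors. The two ends of an edge of $D$ are colored from different palettes, so no triple is monochromatic. If there is a tied root $\{u,v\}$, we recolor $v$ with the color of $u$. This does no harm, since $v$ is isolated in $D$ and is not assigned to any set. We have found a good coloring, and this contradiction completes the proof of Theorem~\ref{th:low}.\hfill$\Box$

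\section{Proof of Theorem~\ref{th:edge}}\label{sec:edge}

The \emph{score} of a $k$-coloring of the edges of $M$ is the sum, over all vertices $v$, of the number of colors appearing at $v$. A coloring is \emph{optimal} if its score is maximum. We write $m_v(\gamma)$ for the number of edges of color $\gamma$ at $v$, and set
$$F(v)=\{\gamma: m_v(\gamma)\ne 1\}.$$
A \emph{defect} $(x,\alpha,\beta)$ consists of a vertex $x$ and two colors with $m_x(\alpha)=0$ and $m_x(\beta)\ge 2$. Some color is always repeated at a big vertex, and some color is always missing at a small vertex. So it suffices to show that an optimal coloring has no defect.

Given two colors $\gamma,\eta$, pair at each vertex as many $\gamma$-edges with $\eta$-edges as possible. This decomposes the edges of these two colors into alternating trails, open or closed, which we call \emph{$\gamma\eta$-chains}. Swapping the two colors on a chain changes the numbers $m_v$ only at its ends. It does not decrease the score, because a vertex where both colors appear keeps a pair of edges with distinct colors. If $|m_v(\gamma)-m_v(\eta)|=1$, then there is exactly one end of a chain at $v$, and swapping this chain exchanges $m_v(\gamma)$ and $m_v(\eta)$.

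\smallskip

Let $(x,\alpha,\beta)$ be a defect of an optimal coloring, and let $C$ be the component containing $x$ of the subgraph formed by the edges colored $\alpha$ or $\beta$. A connected loopless multigraph other than an odd cycle has a 2-edge-coloring in which both colors appear at each vertex of degree at least two (see~\cite[Lemma 6.1.1]{BM76}). By optimality, $C$ is therefore an odd cycle, and $m_v(\alpha)=m_v(\beta)=1$ for each vertex $v\ne x$ of $C$. We call $C$ the \emph{cycle of the defect}. By recoloring $C$ we can \emph{move the defect} to any vertex $v$ of $C$, obtaining an optimal coloring with the defect $(v,\alpha,\beta)$.

Once the defect is at $v$, every color $\gamma$ repeated at $v$ gives a defect $(v,\alpha,\gamma)$, which has its own cycle. Hence $m_v(\gamma)\le 2$ for every vertex $v$ of $C$ and every color $\gamma$. It follows that for every vertex $v$ of $C$,
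\begin{equation}\label{eq:F}
|F(v)\setminus\{\alpha,\beta\}|\ge|d(v)-k|\ge
\begin{cases}
k/4&\text{if $v$ is big,}\\
k/2&\text{if $v$ is small.}
\end{cases}
\end{equation}
The next two claims hold for every defect of every optimal coloring.

\begin{claim}\label{cl:fan}
Let $y,z$ be the neighbors of $x$ on $C$. Then $x,y,z$ are big, the sets $F(x),F(y),F(z)$ are pairwise disjoint, and every edge at $x$ whose color is repeated at $x$ ends in $y$ or $z$.
\end{claim}

\begin{proof}
Let $N$ be the set of vertices joined to $x$ by an edge whose color is repeated at $x$. We first show that the sets $F(v)$, for $v\in N\cup\{x\}$, are pairwise disjoint.

Let $v\in N$ be joined to $x$ by an edge of a repeated color $\beta'$, and let $\gamma\in F(v)$. The vertex $v$ lies on the cycle of the defect $(x,\alpha,\beta')$. Hence $m_v(\alpha)=m_v(\beta')=1$, so $\gamma\notin\{\alpha,\beta'\}$, and $m_v(\gamma)\in\{0,2\}$. Fix a decomposition into $\alpha\gamma$-chains, and let $P$ be the chain with an end at $v$. Its other end is $x$. Otherwise, swapping $P$ would preserve the defect $(x,\alpha,\beta')$ and the edge of color $\beta'$ between $x$ and $v$, while making $m_v(\alpha)\ne 1$.

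In particular $m_x(\gamma)\ge 1$. If $m_x(\gamma)\ge 2$, then $v$ lies on the cycle of the defect $(x,\alpha,\gamma)$, contrary to $m_v(\gamma)\ne 1$. So $m_x(\gamma)=1$, that is, $\gamma\notin F(x)$. Moreover $P$ is the only $\alpha\gamma$-chain with an end at $x$, so $v$ is the only vertex of $N$ with $\gamma\in F(v)$. This proves that the sets are disjoint.

Since $\alpha,\beta\in F(x)$, applying~\eqref{eq:F} to the defects at $x$ gives
$$\sum_{v\in N\cup\{x\}}|d(v)-k|\le k-2.$$
Each term is at least $k/4$, and at least $k/2$ for a small vertex. As $y,z\in N$, we conclude that $N=\{y,z\}$ and that $x,y,z$ are big.
\end{proof}

\begin{claim}\label{cl:tri}
The cycle $C$ is a triangle.
\end{claim}

\begin{proof}
Otherwise, let $v_1,v_2,v_3,v_4$ be consecutive vertices of $C$, and let $F_i=F(v_i)\setminus\{\alpha,\beta\}$. These sets do not change when the defect is moved. Moving it to $v_2$ and to $v_3$, we see from Claim~\ref{cl:fan} that only $F_1$ and $F_4$ can intersect. By~\eqref{eq:F} the four sets have total size at least $k$, while they use at most $k-2$ colors. So there is a color $\gamma\in F_1\cap F_4$.

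Choose $\eta\in F_2$. Then $m_{v_2}(\gamma)=1$ and $m_{v_2}(\eta)\in\{0,2\}$. Swap the $\gamma\eta$-chain with an end at $v_2$. The new coloring is optimal, and the defect and its cycle are unchanged. Now $\gamma\in F_2$, and $\gamma$ still belongs to at least one of $F_1,F_4$, since the chain has only one other end. This contradicts Claim~\ref{cl:fan}.
\end{proof}

Suppose now that some optimal coloring has a defect $(x,\alpha,\beta)$. Its cycle $C=xyz$ is a triangle of big vertices. At least $2k$ edges are incident with $\{x,y,z\}$. Exactly one of them has color $\alpha$, and exactly two have color $\beta$. So at least three of them have the same color $\gamma\notin\{\alpha,\beta\}$.

Assume that $\gamma\in F(v)$ for some vertex $v$ of $C$, and move the defect to $v$. By Claim~\ref{cl:fan}, each of the other two vertices of $C$ has exactly one $\gamma$-edge, and any $\gamma$-edge at $v$ ends in one of them. So at most two $\gamma$-edges are incident with $\{x,y,z\}$, a contradiction. Hence each of $x,y,z$ has exactly one $\gamma$-edge, and these three edges lead out of $C$.

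Form $\beta\gamma$-chains as before, but pair edges only at the vertices outside $C$. No $\beta$-edge leads out of $C$, and three $\gamma$-edges do. By parity, some chain has one end in $C$ and the other end outside $C$. After moving the defect and renaming the vertices, we may assume that this chain starts at $y$ and that the defect is at $x$. Swap the chain, and recolor the edges $xy$, $yz$, $zx$ of $C$ with $\gamma$, $\alpha$, $\beta$, respectively.

The colors $\alpha,\beta,\gamma$ still appear at $y$ and at $z$, and $\beta,\gamma$ still appear at $x$. The number of colors at a vertex outside $C$ has not decreased, so the new coloring is optimal. It has the defect $(x,\alpha,\gamma)$, whose cycle contains $x,y,z$ and a vertex outside $C$. This contradicts Claim~\ref{cl:tri} and proves Theorem~\ref{th:edge}.\hfill$\Box$

\section{Remarks and open questions}\label{sec:ccl}

Problem~\ref{prob:1} remains open for $5\le g\le 39$, and for the values $g\equiv 3\pmod 4$ between $43$ and $1499$. In each of these cases, Corollary~\ref{cor:two} leaves two possibilities. The formula of Theorem~\ref{th:main} agrees with $p(3)=p(4)=2$, which suggests the following question.

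\begin{prob}
Is $p(g)=\lfloor\frac{3g-1}4\rfloor$ for every $g\ge 3$? In particular, is $p(5)=3$?
\end{prob}

The large threshold in case (B) comes from condition (G4), and this condition is forced by the problem. When $3g=4k+1$, the graph $B$ of Section~\ref{sec:up} has $2k+1$ vertices, and its outer face is a triangle disjoint from $f_{23}$. If this triangle were monochromatic, its color would be needed on a fourth vertex, leaving too few vertices for the other $k-1$ colors. So pasting a copy of $B$ into a triangular face prevents that triangle from being monochromatic.

Finally, one may restrict the problem to simple plane graphs. The construction of Section~\ref{sec:up} is simple when $g$ is odd. When $g\equiv 2\pmod 4$, the subdivided prism has fewer than $2\lceil 3g/4\rceil$ vertices, so it gives the same bound on its own once its two triangular faces are enlarged. Theorem~\ref{th:main} therefore also holds for simple graphs, except possibly when $4$ divides $g$. In that case, Theorem~\ref{th:low} and the prism show that for $g\ge 40$ the answer is $3g/4-1$ or $3g/4$.

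\begin{prob}
Let $g$ be a sufficiently large multiple of $4$. Does every simple plane graph with all faces of size at least $g$ have a polychromatic coloring with $3g/4$ colors?
\end{prob}

\end{document}
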